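# Transition, wave and averaging operators on a network: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz and Pankrashkin related the Laplacian $L$ of a weighted metric graph with unit edge lengths to three other operators. They gave an explicit unitary equivalence between each spectral band of $L$ and a function of the discrete transition operator. They also proved that the d'Alembert operators equal $\cos(\tau\sqrt L)$ and that the averaging operator equals $\sin\sqrt L/\sqrt L$. We give a short, self-contained proof of all three results by unfolding the network onto the real line. The proof also removes the assumption $\sum_{y\sim x}\sqrt{c(xy)}<\infty$ from the last two, answering a question raised in their paper.

## 1. The theorem

### Setting

Let $X$ be a countable connected graph with at least one edge, and without loops or multiple edges. Its edges carry conductances $c(xy)=c(yx)>0$. Our only assumption on them is
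$$m(x):=\sum_{y\sim x}c(xy)<\infty\qquad\text{for every vertex }x\in X^0. \tag{1}$$

Each edge is a copy of $[0,1]$, and $(xy,t)=(yx,1-t)$ is its point at distance $t$ from $x$. Put $\mathcal G=\ell^2(X^0,m)$. Let $\mathcal H$ be the $L^2$ space of the metric graph, with
$$\|F\|^2=\frac12\sum_x\sum_{y\sim x}c(xy)\int_0^1|F(xy,t)|^2\,dt .$$

The **transition operator** on $\mathcal G$ is
$$Ph(x)=\frac1{m(x)}\sum_{y\sim x}c(xy)h(y).$$

The **Laplacian** on $\mathcal H$ is $LF=-F''$. Its domain consists of the $F\in\mathcal H$ whose edgewise derivatives $F',F''$ are square integrable with the same weights and which satisfy, at every vertex $x$,
$$F(xy,0)\ \text{is independent of }y,\qquad \sum_{y\sim x}c(xy)F'(xy,0)=0. \tag{2}$$

The **averaging operator** on $\mathcal H$ is
$$AF(xy,t)=\frac1{m(x)}\sum_{u\sim x}c(xu)\int_0^{1-t}F(xu,s)\,ds+\frac1{m(y)}\sum_{v\sim y}c(yv)\int_0^{t}F(yv,s)\,ds.$$

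Finally, extend $F(xy,\cdot)$ from $[0,1]$ to $\mathbb R$ by the recursion
$$
\begin{aligned}
\widetilde F(xy,t)&=\frac2{m(y)}\sum_{v\sim y}c(yv)\widetilde F(yv,t-1)-\widetilde F(yx,t-1),&&t>1,\\
\widetilde F(xy,t)&=\frac2{m(x)}\sum_{u\sim x}c(ux)\widetilde F(ux,t+1)-\widetilde F(yx,t+1),&&t<0.
\end{aligned}\tag{3}
$$
The **d'Alembert operators** are
$$C(\tau)F(xy,t)=\tfrac12\big(\widetilde F(xy,t+\tau)+\widetilde F(xy,t-\tau)\big).$$

For a self-adjoint operator $T$, write $E_T$ for its spectral measure and $T_\Omega$ for its part in $\operatorname{ran}E_T(\Omega)$. Let $\Phi(z)=\sin z/z$, with $\Phi(0)=1$, and let $\Sigma=\{\pi^2k^2:k\ge1\}$. For $\lambda\notin\Sigma$ define $\gamma(\lambda):\mathcal G\to\mathcal H$ by
$$(\gamma(\lambda)h)(xy,t)=s_{1-t}(\lambda)h(x)+s_t(\lambda)h(y),\qquad s_t(\lambda)=\frac{\sin(t\sqrt\lambda)}{\sin\sqrt\lambda},\quad s_t(0)=t.$$

A *band* is one of the following intervals $J$, each paired with an interval $I$:
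$$J=[0,\pi^2),\ \ I=(-1,1],\qquad\text{or}\qquad J=(\pi^2n^2,\pi^2(n+1)^2),\ \ I=(-1,1)\quad(n\ge1).$$
Given a band, let $\kappa:[-1,1]\to\overline J$ be the inverse of $\lambda\mapsto\cos\sqrt\lambda$. Thus $\kappa(I)=J$.

**Theorem.** *Assume (1).*

**(a)** *$L$ is self-adjoint and nonnegative.*

**(b)** *$C(\tau)=\cos(\tau\sqrt L)$ for all $\tau\in\mathbb R$.*

**(c)** *$A=\Phi(\sqrt L)$.*

**(d)** *For each band $J$ there is a unitary $U:\operatorname{ran}E_P(I)\to\operatorname{ran}E_L(J)$ with $L_J=U\kappa(P_I)U^*$. Its inverse is restriction to the vertices, divided by $\sqrt2$.*

**(e)** *As improper Riemann–Stieltjes integrals,*
$$U=\sqrt2\int_J\gamma(\lambda)\,dE_P(\cos\sqrt\lambda),\qquad U^*=\sqrt2\int_J dE_P(\cos\sqrt\lambda)\,\gamma(\lambda)^* .$$

**(f)** *For $\lambda\notin\Sigma$ and $\star\in\{\mathrm{p,pp,disc,ess,ac,sc}\}$, we have $\lambda\in\operatorname{spec}_\star L$ if and only if $\cos\sqrt\lambda\in\operatorname{spec}_\star P$. Moreover, $\ker(L-\lambda)=\gamma(\lambda)\ker(P-\cos\sqrt\lambda)$.*

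### Previous results

The relation between the spectra of $L$ and $P$ goes back to von Below [1] and others for finite graphs, and to Cattaneo [5] for general infinite graphs. Brüning, Geyler and Pankrashkin [3] extended it to all spectral types. Pankrashkin then proved unitary equivalence [10] and found the integral formula for the unitary [11]. Cartwright and Woess [4] computed the spectrum of $A$ from that of $P$. The formula (3) for waves on finite graphs comes from work of Kopytin and Pryadiev; see the account in [9, Proposition 3]. Friedman and Tillich [6] also studied this wave equation.

The strongest results I know are those of Lenz and Pankrashkin [9].

* Their Theorem 4 consists of (a) and (d)–(f). The proof constructs a boundary triple, computes its Weyl function, and applies the main theorems of [10, 11]. These rest on dilations of operator-valued measures, or on Krein's resolvent formula and a detailed analysis of its boundary values.
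* Their Theorems 5 and 6 are (b) and (c) under the extra assumption $\sum_{y\sim x}\sqrt{c(xy)}<\infty$ for all $x$. The proof constructs a generalized eigenfunction expansion, establishes vertex conditions for the generalized eigenfunctions, and computes $C(\tau)$ against them. The authors ask whether the extra assumption is needed.

I know of no later work that shortens these proofs or removes that assumption.

### What is new

We derive all six statements from one elementary lemma, without boundary triples, Weyl functions or generalized eigenfunctions. Statements (b) and (c) are obtained under (1) alone. They now cover, for example, the infinite star with conductances $k^{-2}$.

Two known ideas are used. The first is Kelvin's method of images, which Bobrowski [2] developed as a way to construct cosine families. The second is the product of two reflections known as Szegedy's walk [13]. Its logarithm was studied by Segawa and Suzuki [12], and related unitaries describe eigenfunctions of quantum graphs [7, 8]. No result from these papers is needed below.

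We use the spectral theorem, elementary calculus of Hilbert-space-valued functions, and uniqueness of the Laplace transform of a bounded continuous function. We also use the following standard property of the functional calculus.

**Intertwining.** *Let $T_1,T_2$ be self-adjoint and let $Y$ be bounded. If $YT_1\subset T_2Y$, then $Y\varphi(T_1)=\varphi(T_2)Y$ for every bounded Borel function $\varphi$.*

## 2. Unfolding the network

Let $\mathcal K$ be the Hilbert space of functions on oriented edges with $\|a\|^2=\sum_x\sum_{y\sim x}c(xy)|a(xy)|^2$. Define $V:\mathcal G\to\mathcal K$ and $S:\mathcal K\to\mathcal K$ by
$$Vh(xy)=h(x),\qquad Sa(xy)=a(yx).$$
By (1), $V$ is an isometry, and
$$V^*a(x)=\frac1{m(x)}\sum_{y\sim x}c(xy)a(xy),\qquad P=V^*SV.$$
In particular, $P$ is a self-adjoint contraction. Put
$$R=2VV^*-1,\qquad W=SR.$$
Both $R$ and $S$ are self-adjoint unitaries, and $RV=V$. Hence $W$ is unitary, and
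$$W^{-1}=RS=RWR,\qquad SW=W^{-1}S=R,\qquad WV=SV.$$

**Lemma.** *The map $F\mapsto f$, where $f(t)=\widetilde F(\cdot,t)$, identifies $\mathcal H$ with the space of all $f\in L^2_{\rm loc}(\mathbb R;\mathcal K)$ satisfying*
$$f(t+1)=Wf(t),\qquad f(-t)=Rf(t)\qquad\text{for a.e. }t, \tag{4}$$
*with the norm $\|f\|^2=\frac12\int_0^1\|f(t)\|^2dt$. Under this identification,*
$$\operatorname{dom}L=\mathcal H\cap H^2_{\rm loc}(\mathbb R;\mathcal K),\qquad Lf=-f''.$$

*Proof.* An element of $\mathcal H$ is the same thing as a function $f\in L^2((0,1);\mathcal K)$ with $f(1-t)=Sf(t)$. The two lines of (3) read $f(t)=SRf(t-1)$ and $f(t)=RSf(t+1)$. So they are meaningful, and they define the unique extension with $f(t+1)=Wf(t)$.

For any function with $f(t+1)=Wf(t)$, replacing $t$ by $t+1$ multiplies $f(1-t)-Sf(t)$ by $W^{-1}$. Thus $f(1-t)=Sf(t)$ holds on $(0,1)$ if and only if it holds on $\mathbb R$. After multiplication by $W^{-1}$, this relation reads $f(-t)=Rf(t)$. This proves the first assertion.

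The integrability conditions defining $\operatorname{dom}L$ say that $f\in H^2((0,1);\mathcal K)$. Such an $f$ is $C^1$ up to the endpoints. The conditions (2) say that $f(0+)\in\operatorname{ran}V$ and $V^*f'(0+)=0$, that is,
$$Rf(0+)=f(0+),\qquad -Rf'(0+)=f'(0+).$$
By (4), the left-hand sides are $f(0-)$ and $f'(0-)$. So (2) says exactly that $f$ and $f'$ have no jump at $0$, and hence none at any integer. This is equivalent to $f\in H^2_{\rm loc}(\mathbb R;\mathcal K)$. ∎

We use this identification from now on. For $f,g\in\mathcal H$, the function $\langle f(t),g(t)\rangle$ is $1$-periodic, because $W$ is unitary. The d'Alembert operators become
$$C(\tau)f(t)=\tfrac12\big(f(t+\tau)+f(t-\tau)\big).$$
They preserve (4). They are contractions by the periodicity of $\|f(t)\|$, and they are strongly continuous in $\tau$ by continuity of translation in $L^2_{\rm loc}$.

## 3. The wave and averaging operators

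### Proof of (a)

The domain of $L$ is dense, since it contains the smooth functions compactly supported inside any one edge. For $f,g\in\operatorname{dom}L$, the function $\langle f'(t),g(t)\rangle$ is continuous and $1$-periodic. Integration by parts therefore gives
$$\langle Lf,g\rangle=\frac12\int_0^1\langle f'(t),g'(t)\rangle\,dt.$$
So $L$ is symmetric and nonnegative.

For $f\in\mathcal H$ and $r>0$, let $g=r^{-1}\int_0^\infty e^{-r\tau}C(\tau)f\,d\tau\in\mathcal H$. Explicitly,
$$g(t)=\frac1{2r}\int_{\mathbb R}e^{-r|t-s|}f(s)\,ds,$$
which converges because $\|f(s)\|$ is periodic and locally integrable. Differentiating twice gives $g\in H^2_{\rm loc}$ and $-g''+r^2g=f$. By the Lemma, $g\in\operatorname{dom}L$ and $(L+r^2)g=f$. A surjective symmetric operator is self-adjoint, so $L+r^2$, and hence $L$, is self-adjoint. ∎

### Proof of (b)

The preceding computation and the spectral theorem give, for all $f\in\mathcal H$ and $r>0$,
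$$\int_0^\infty e^{-r\tau}C(\tau)f\,d\tau=r(L+r^2)^{-1}f=\int_0^\infty e^{-r\tau}\cos(\tau\sqrt L)f\,d\tau .$$
Uniqueness of the Laplace transform proves (b) for $\tau\ge0$. Both sides of (b) are even in $\tau$. ∎

### Proof of (c)

Since $\Phi(z)=\int_0^1\cos(\tau z)\,d\tau$, part (b) gives
$$\Phi(\sqrt L)f(t)=\frac12\int_{t-1}^{t+1}f(s)\,ds .$$
For $0<t<1$, split the interval at $1-t$. The two pieces are centred at $0$ and at $1$, so (4) yields
$$
\Phi(\sqrt L)f(t)=\frac{1+R}2\int_0^{1-t}f+W\,\frac{1+R}2\int_0^tf
=VV^*\int_0^{1-t}f+SVV^*\int_0^tf .
$$
The $xy$-coordinate of the last expression is the definition of $AF(xy,t)$. ∎

## 4. The discrete transition operator

Let $Q=\frac12(W+W^{-1})$, a self-adjoint contraction on $\mathcal K$. It is linked to $P$ by
$$QV=\tfrac12(1+R)SV=VV^*SV=VP.$$
It is linked to $L$ by (b) and (4), which give $(\cos\sqrt L\,f)(t)=C(1)f(t)=Qf(t)$. Apply the intertwining property to $V$ and to the restriction map $\mathcal H\to L^2((0,1);\mathcal K)$. For every bounded Borel function $\varphi$ we obtain
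$$\varphi(Q)V=V\varphi(P),\qquad \big(\varphi(\cos\sqrt L)f\big)(t)=\varphi(Q)f(t)\quad\text{a.e.} \tag{5}$$

Fix a band $J$ and write
$$\mathcal G_I=\operatorname{ran}E_P(I),\qquad\mathcal K_I=\operatorname{ran}E_Q(I),\qquad B=\kappa(P_I).$$
By (5), $Vh\in\mathcal K_I$ if and only if $h\in\mathcal G_I$. Since $R$ and $W$ commute with $Q$, the space $\mathcal K_I$ reduces both.

The band selects a branch of the logarithm of $W$. Indeed, $\theta\mapsto e^{i\theta}$ is a bijection
$$\{\theta\in\mathbb R:\theta^2\in J\}\longrightarrow\{z:|z|=1,\ \operatorname{Re}z\in I\}.$$
Its inverse $\vartheta$ satisfies $\vartheta(\bar z)=-\vartheta(z)$, $\vartheta(z)^2=\kappa(\operatorname{Re}z)$ and $\Phi(\vartheta(z))\ne0$. Hence $\Theta=\vartheta(W)$ is a bounded self-adjoint operator on $\mathcal K_I$, and on that space
$$e^{i\Theta}=W,\qquad R\Theta R=-\Theta,\qquad\Theta^2=\kappa(Q),\qquad\ker\Phi(\Theta)=\{0\}. \tag{6}$$
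In particular, $\Theta^2V=VB$ on $\mathcal G_I$, by (5).

### Proof of (d)

For $h\in\mathcal G_I$ define
$$\boxed{(Uh)(t)=\sqrt2\,e^{it\Theta}Vh.}$$
By (6) and $RV=V$, this smooth function satisfies (4). It therefore belongs to $\operatorname{dom}L$. Its norm in $\mathcal K$ is $\sqrt2\|h\|$ for every $t$, so $U$ is an isometry. Differentiating twice gives $LU=UB$. By intertwining, $E_L(J)U=UE_B(J)=U$, so $U$ maps into $\operatorname{ran}E_L(J)$.

Conversely, let $f\in\operatorname{ran}E_L(J)$. Then $f\in\operatorname{dom}L$, and
$$f=1_I(\cos\sqrt L)f,\qquad Lf=\kappa(\cos\sqrt L)f.$$
By (5), (6) and continuity, $f$ takes its values in $\mathcal K_I$ and solves $f''=-\Theta^2f$. Write $f(0)=Vh$. Here $h$ is the restriction of $f$ to the vertices, and $h\in\mathcal G_I$.

The difference $g=f-Uh/\sqrt2$ solves the same differential equation with $g(0)=0$. Hence $g(t)=t\,\Phi(t\Theta)g'(0)$. But
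$$\Phi(\Theta)g'(0)=g(1)=Wg(0)=0,$$
so $g'(0)=0$ by (6). Thus $f=Uh/\sqrt2$. This proves surjectivity and the formula for the inverse. ∎

### Proof of (e)

We recall the meaning of the integrals (see [11]). Let $[a,b]\subset J$. Partition $[a,b)$ into intervals $\Delta_j=[\lambda_{j-1},\lambda_j)$ and choose $\xi_j\in\overline{\Delta_j}$. The Riemann–Stieltjes sum for the first integral is
$$\sqrt2\sum_j\gamma(\xi_j)E_P\big(\{\cos\sqrt\lambda:\lambda\in\Delta_j\}\big)=\sqrt2\sum_j\gamma(\xi_j)1_{\Delta_j}(B), \tag{7}$$
and the sum for the second is its adjoint. One lets the mesh tend to zero, and then takes the strong limit as $[a,b)$ increases to $J$. For the lowest band, $a=0$.

For real $\theta$ with $\theta^2\in J$ we have the elementary identity
$$e^{it\theta}=s_{1-t}(\theta^2)+e^{i\theta}s_t(\theta^2).$$
Let $\chi=1_{[a,b)}$. Multiply the identity by $\chi(\theta^2)$, which makes every term bounded, and substitute $\Theta$ for $\theta$. Since $\Theta^2V=VB$ and $WV=SV$, we get, for $h\in\mathcal G_I$,
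$$\big(U\chi(B)h\big)(t)=\sqrt2\,\Big(V(\chi s_{1-t})(B)h+SV(\chi s_t)(B)h\Big),\qquad 0\le t\le1. \tag{8}$$

By the definition of $\gamma$, the sum (7) is given by the same formula, with each function $\chi s_u$ replaced by the step function $\sum_js_u(\xi_j)1_{\Delta_j}$. Now $s_u(\lambda)$ is uniformly continuous in $(u,\lambda)\in[0,1]\times[a,b]$. So the sums (7) converge in operator norm to $U\chi(B)$, and their adjoints converge to $\chi(B)U^*$. Finally, $\chi(B)\to1$ strongly as $[a,b)$ increases to $J$. ∎

### Proof of (f)

If $\lambda\notin[0,\infty)$, then $\cos\sqrt\lambda\notin[-1,1]$, and both points lie in the respective resolvent sets. Otherwise $\lambda$ lies in a band $J$.

The interval $J$ is relatively open in $[0,\infty)\supset\operatorname{spec}L$, and $I$ is relatively open in $[-1,1]\supset\operatorname{spec}P$. The spectral types at $\lambda$ and at $\cos\sqrt\lambda$ are therefore determined by $L_J$ and $P_I$. By (d), the spectral measures of these operators correspond, up to unitary equivalence, under $\kappa:I\to J$. This map is a homeomorphism that preserves Lebesgue null sets in both directions, so it preserves each of the listed types.

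Part (d) also gives $\ker(L-\lambda)=U\ker(P-\cos\sqrt\lambda)$. If $h\in\ker(P-\cos\sqrt\lambda)$, then $Bh=\lambda h$. Formula (8), with $\lambda\in[a,b)$, then gives $Uh=\sqrt2\,\gamma(\lambda)h$. ∎
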